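# A short proof of fractional Sobolev regularity for fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimentel, Santos and Teixeira proved that viscosity solutions of a uniformly elliptic equation $F(D^2u)=f\in L^p$, $p>d$, belong to $W^{1+\varepsilon,p}_{\rm loc}$ for every $\varepsilon<\alpha_0$, where $C^{1,\alpha_0}$ is the regularity of the homogeneous equation. We give a proof of about one page. It integrates a single comparison inequality over the centre of the ball, which reduces the theorem to a scalar recursion. A short supplement shows that the theorem also holds at $\varepsilon=\alpha_0$ and slightly beyond.

## 1. Introduction

Let $F$ be a real function on the symmetric $d\times d$ matrices that is $(\lambda,\Lambda)$-elliptic:
$$
\lambda\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|\qquad\text{for all }M\text{ and all }N\ge0 .
$$
We assume neither convexity nor $F(0)=0$. Equations and differential inequalities are understood in the viscosity sense, with $C^2$ test functions. The paper [PST] uses the opposite sign convention and a larger class of test functions. After replacing $(F,f)$ by $(-F,-f)$, its solutions are solutions in our sense.

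The Krylov–Safonov theory gives constants $\alpha_0\in(0,1)$ and $K$, depending only on $d,\lambda,\Lambda$, such that every solution $v\in C(\overline{B_1})$ of $F(D^2v)=0$ in $B_1$ satisfies
$$
[Dv]_{C^{\alpha_0}(B_{1/2})}\le K\|v\|_{L^\infty(B_1)}. \tag{H}
$$
See [CC, Corollary 5.7] and the end of Section 2.

**Theorem 1.** *Let $d\le p<\infty$ and $0<\varepsilon<\alpha_0$. Let $f\in C(B_1)\cap L^p(B_1)$, and let $u\in C(B_1)$ solve $F(D^2u)=f$ in $B_1$. Then $u\in W^{1+\varepsilon,p}_{\rm loc}(B_1)$ and*
$$
\|u\|_{W^{1+\varepsilon,p}(B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\right),\qquad C=C(d,\lambda,\Lambda,\varepsilon,p).
$$

The norm on the left is the sum of the $W^{1,p}$ norm of $u$ and the Gagliardo $W^{\varepsilon,p}$ seminorm of $Du$. The proof works with any pair $(\alpha_0,K)$ for which the given $F$ satisfies (H), and $C$ then depends on that pair. Thus the full range of exponents is obtained, however $\alpha_0$ is chosen.

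### Previous work

Caffarelli [C] proved $C^{1,\alpha}$ estimates for the inhomogeneous equation. He also proved $W^{2,p}$ estimates when the homogeneous equation has $C^{1,1}$ estimates. Święch [S] proved $W^{1,q}$ estimates without that hypothesis.

Theorem 1, for $p>d$, is the main theorem of Pimentel, Santos and Teixeira [PST]. Their proof touches $u$ with $C^{1,\alpha}$ cones and starts from an $L^\delta$ estimate for the openings of these cones. It improves this to an $L^p$ estimate using a compactness lemma, the Calderón–Zygmund decomposition and the maximal theorem. It then shows that a fractional Laplacian of a truncation of $u$ lies in $L^p$, and concludes with the Fourier transform and the regularity theory of the fractional Dirichlet problem. Alcantara and Santos [AS] simplify some steps of this strategy and extend it to the boundary and to more general operators.

A second approach to such results goes through pointwise gradient estimates for the inhomogeneous equation, such as those of [C] and [DKM], followed by bounds for maximal functions or potentials. Zhang, Ma and Zhang [ZMZ] recently obtained $W^{1+t,q}$ estimates for nonlocal fully nonlinear equations in this way.

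### What is new

The contribution is the proof in Section 3. Apart from (H), it uses only solvability and comparison for the homogeneous equation, and the Alexandrov–Bakelman–Pucci (ABP) inequality.

The simplification comes from integrating in space *before* iterating over scales. At a single scale, the source term is controlled by Fubini's theorem, and what remains to be iterated is one number per scale. This removes all the steps of [PST] listed above. It also removes the pointwise regularity theorem and the maximal function estimates of the second approach. No interior regularity result for the inhomogeneous equation is used, not even the existence of $Du$.

The ingredients are classical. Step 1 below is the Campanato-type comparison underlying [C]. Step 3 is the easy direction of the description of Besov spaces by local polynomial approximation (see [D]), and we prove it in full. For equations in divergence form, fractional differentiability was obtained from comparison and oscillation estimates by Mingione [M] and by Balci, Diening and Weimar [BDW].

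Section 4 is not needed for Theorem 1. It extends the range to $\varepsilon<\alpha_0+c/p$ for a universal $c>0$. To my knowledge this extension is also new.

## 2. Classical tools

Put $\mathcal M^+(N)=\sup\{\operatorname{tr}(AN):\frac\lambda d I\le A\le\Lambda I\}$, so that $F(M+N)\le F(M)+\mathcal M^+(N)$. We use the following facts on a ball $U$ of radius $r$. All functions in them are continuous on $\overline U$.

* **Solvability** ([I], [CKLS]). The equation $F(D^2v)=0$ in $U$ has a solution with any prescribed continuous boundary values.
* **Comparison** ([CC, Theorem 5.3 and Corollary 3.7]). If $F(D^2w_1)\ge c\ge F(D^2w_2)$ in $U$ for a constant $c$, then $w_1-w_2$ attains its maximum on $\partial U$.
* **ABP** ([CC, Theorem 3.2]). If $\mathcal M^+(D^2w)\ge-|g|$ in $U$ and $w\le0$ on $\partial U$, then $w\le C(d,\lambda,\Lambda)\,r\,\|g\|_{L^d(U)}$.

For completeness we recall two standard observations.

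*Differences of solutions.* If $F(D^2w_i)=g_i$ with $g_1,g_2$ continuous, then
$$
\mathcal M^+\big(D^2(w_1-w_2)\big)\ge g_1-g_2. \tag{1}
$$
Otherwise, for some $\varphi\in C^2$ and some constant $c$, the function $w_1-w_2-\varphi$ has a strict local maximum at a point where $g_2+\mathcal M^+(D^2\varphi)<c<g_1$. In a small ball around that point we have $F(D^2w_1)\ge c\ge F(D^2(w_2+\varphi))$, which contradicts comparison.

*The value of $F(0)$.* Estimate (H) is usually stated for $F(0)=0$, or with an extra term $|F(0)|$. This makes no difference. Let $v$ be as in (H) and let $m>\|v\|_\infty$. Then $v-2m|x|^2$ has an interior maximum and $v+2m|x|^2$ has an interior minimum, so $F(-4mI)\le0\le F(4mI)$. Hence $F(tI)=0$ for some $|t|\le4\|v\|_\infty$. Now apply the usual estimate to $v-t|x|^2/2$ and the operator $F(\cdot+tI)$.

## 3. Proof of Theorem 1

It suffices to prove the estimate for bounded $u$. Local regularity then follows by applying it to $\rho^{-2}u(x_0+\rho\,\cdot)$ whenever $\overline{B_\rho(x_0)}\subset B_1$, since this rescaling does not change $F$.

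Write $B=B_{1/2}$ and $\beta=(\varepsilon+\alpha_0)/2$. Fix $\theta\in(0,\frac12]$ so small that $K\theta^{1+\alpha_0}\le\frac12\theta^{1+\beta}$. Define
$$
E_w(x,r)=\inf_{\ell\text{ affine}}\|w-\ell\|_{L^\infty(B_r(x))},\qquad
G_r(x)=\Big(\frac1{|B_r|}\int_{B_r(x)}|f|^p\Big)^{1/p}.
$$
The quantity $E_w(x,r)$ is a seminorm in $w$ and is at most $\|w\|_{L^\infty(B_r(x))}$. Since $u$ is locally uniformly continuous, $E_u(x,r)$ is continuous in $x$. Throughout, $0<r\le\frac14$.

**Step 1. Compare on one ball.** Let $x\in B$, and let $v$ solve $F(D^2v)=0$ in $B_r(x)$ with $v=u$ on the boundary. By (1), ABP applies to both $u-v$ and $v-u$ with $g=f$. Since $p\ge d$, Hölder's inequality gives
$$
\|u-v\|_{L^\infty(B_r(x))}\le C_0\,r^2G_r(x),\qquad C_0=C_0(d,\lambda,\Lambda). \tag{2}
$$
For any affine $\ell$, apply (H) to $r^{-2}(v-\ell)(x+r\,\cdot)$. Taylor's formula at the centre, followed by the infimum over $\ell$, gives
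$$
E_v(x,\theta r)\le K\theta^{1+\alpha_0}E_v(x,r)\le\tfrac12\theta^{1+\beta}E_v(x,r).
$$
Using (2) to replace $v$ by $u$ on both sides, we obtain
$$
E_u(x,\theta r)\le\tfrac12\theta^{1+\beta}E_u(x,r)+2C_0\,r^2G_r(x). \tag{3}
$$

**Step 2. Integrate over the centre, then iterate.** By Fubini's theorem,
$$
\int_BG_r^p\,dx=\frac1{|B_r|}\int_{B_r}\int_B|f(x+y)|^p\,dx\,dy\le\|f\|_{L^p(B_1)}^p .
$$
Set $\Phi(r)=\|E_u(\cdot,r)\|_{L^p(B)}$. Taking $L^p(B)$ norms in (3) gives
$$
\Phi(\theta r)\le\tfrac12\theta^{1+\beta}\,\Phi(r)+2C_0\,r^2\|f\|_{L^p(B_1)}. \tag{4}
$$
Let $A=\theta^{-2}\big(16|B_1|^{1/p}\|u\|_{L^\infty(B_1)}+4C_0\|f\|_{L^p(B_1)}\big)$. We claim that
$$
\Phi(r)\le A\,r^{1+\beta}\qquad\text{for all }0<r\le\tfrac14. \tag{5}
$$
For $r\in[\frac\theta4,\frac14]$ this holds because $\Phi(r)\le|B_1|^{1/p}\|u\|_{L^\infty(B_1)}\le Ar^2$. If it holds at $r$, then each term on the right of (4) is at most $\frac12A(\theta r)^{1+\beta}$, so it holds at $\theta r$. This proves (5).

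**Step 3. Read off the Sobolev norm.** The equation is no longer needed. Let $\eta_r$ be a standard mollifier supported in $B_r$, and put $u_r=\eta_r*u$ on $B$. For every affine $\ell$,
$$
Du_r-Du_{r/2}=(D\eta_r-D\eta_{r/2})*(u-\ell),\qquad D^2u_r=D^2\eta_r*(u-\ell).
$$
Hence $|Du_r-Du_{r/2}|+r|D^2u_r|\le Cr^{-1}E_u(\cdot,r)$ on $B$. By (5),
$$
\|Du_r-Du_{r/2}\|_{L^p(B)}+r\|D^2u_r\|_{L^p(B)}\le CA\,r^\beta. \tag{6}
$$
Summing over the radii $r,r/2,r/4,\dots$ shows that $Du_{2^{-k}r}$ converges in $L^p(B)$. Since $u_{2^{-k}r}\to u$ uniformly on $B$, we get $u\in W^{1,p}(B)$ and
$$
\|Du-Du_r\|_{L^p(B)}\le CA\,r^\beta. \tag{7}
$$
Taking $r=\frac14$ and using $|Du_{1/4}|\le C\|u\|_{L^\infty(B_1)}$ gives $\|u\|_{W^{1,p}(B)}\le CA$.

Now let $0<|h|<1$ and take $r=|h|/4$. Since $B$ is convex, (6) and (7) give
$$
\|Du(\cdot+h)-Du\|_{L^p(B\cap(B-h))}\le2\|Du-Du_r\|_{L^p(B)}+|h|\,\|D^2u_r\|_{L^p(B)}\le CA\,|h|^\beta .
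$$
Finally, because $\beta>\varepsilon$,
$$
\int_B\int_B\frac{|Du(x)-Du(y)|^p}{|x-y|^{d+\varepsilon p}}\,dx\,dy\le CA^p\int_{|h|<1}|h|^{(\beta-\varepsilon)p-d}\,dh\le CA^p .
$$
This proves Theorem 1. ∎

## 4. Supplement: the exponent $\alpha_0$ is not a barrier

Step 2 needs the decay of $E_v$ only on average. Lin's $W^{2,\delta}$ estimate shows that the average decay is better than (H) alone provides.

For a solution $v\in C(\overline{B_1})$ of $F(D^2v)=0$, let $\Theta(y)\in[0,\infty]$ be the infimum of all $M$ such that $|v-\ell|\le M|\cdot-\,y|^2$ in $B_1$ for some affine $\ell$. There are constants $\delta\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, such that
$$
\int_{B_{1/2}}\Theta^\delta\le C\|v\|_{L^\infty(B_1)}^\delta. \tag{8}
$$
The estimate goes back to Lin [L]. For this form, see [CC, Chapter 7] or [ASS, Proposition 3.1], applied to $\pm v$. The case $F(0)\ne0$ reduces to $F(0)=0$ as in Section 2.

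**Theorem 2.** *Theorem 1 holds for all*
$$
0<\varepsilon<\alpha_p:=\alpha_0+\frac{(1-\alpha_0)\,\delta}{p}.
$$
*In particular, it holds for $\varepsilon=\alpha_0$.*

*Proof.* Let $v$ be as above, $y\in B_{1/4}$ and $0<\theta\le\frac14$. Then
$$
E_v(y,\theta)\le K\theta^{1+\alpha_0}\|v\|_{L^\infty(B_1)}\qquad\text{and}\qquad E_v(y,\theta)\le\theta^2\,\Theta(y).
$$
Raise these inequalities to the powers $p-\delta$ and $\delta$ respectively, multiply them, and integrate using (8). The resulting power of $\theta$ is $(1+\alpha_0)(p-\delta)+2\delta=(1+\alpha_p)p$. After subtracting affine functions and rescaling, we find that every solution $v\in C(\overline{B_r(x)})$ of the homogeneous equation satisfies
$$
\Big(\frac1{|B_{r/4}|}\int_{B_{r/4}(x)}E_v(y,\theta r)^p\,dy\Big)^{1/p}\le K'\theta^{1+\alpha_p}E_v(x,r),
$$
with $K'=K'(d,\lambda,\Lambda,p,K)$.

Set $\beta=(\varepsilon+\alpha_p)/2<1$, and fix $\theta\le\frac14$ with $K'\theta^{1+\alpha_p}\le\frac12\theta^{1+\beta}$. Let $0<r\le\frac14$ and $x\in B_{(1+r)/2}$, so that $B_r(x)\subset B_{7/8}$. Choosing $v$ as in Step 1 and using (2), we get
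$$
\Big(\frac1{|B_{r/4}|}\int_{B_{r/4}(x)}E_u(y,\theta r)^p\,dy\Big)^{1/p}\le\tfrac12\theta^{1+\beta}E_u(x,r)+2C_0\,r^2G_r(x). \tag{9}
$$

Put $\Psi(r)=\|E_u(\cdot,r)\|_{L^p(B_{(1+r)/2})}$, and take the $L^p$ norm of (9) over $x\in B_{(1+r)/2}$. If $y\in B_{(1+\theta r)/2}$, then $B_{r/4}(y)\subset B_{(1+r)/2}$. By Fubini's theorem, the norm of the left side is therefore at least $\Psi(\theta r)$, and the norm of $G_r$ is at most $\|f\|_{L^p(B_1)}$.

Thus $\Psi$ satisfies (4), and the same induction shows that it satisfies (5). Since $\Phi\le\Psi$, Step 3 applies unchanged. ∎

Since $\alpha_p-d/p<\alpha_0$, Theorem 2 does not improve the Hölder exponent through Sobolev embedding.

**Remark (exponents below the dimension).** The assumption $p\ge d$ entered only in (2). For $d\ge2$ there is $p_0=p_0(d,\lambda,\Lambda)\in[d/2,d)$ such that, for $p>p_0$, ABP holds with the bound $C(d,\lambda,\Lambda,p)\,r^{2-d/p}\|g\|_{L^p(U)}$; see [E], [CCKS], [S]. This gives (2), so both theorems hold for $p_0<p<\infty$ with the same proofs. For $\varepsilon<\alpha_0$, this range was suggested in the final remark of [PST] and is stated in [AS].
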